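# Parameterized Complexity of the Hybridization Number Problem on Four or More Rooted Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hybridization Number problem asks whether given rooted phylogenetic trees on $n$ leaves fit into a network with at most $k$ reticulations. Algorithms with running time $2^{O(k)}n^{O(1)}$ are known for two trees and for three binary trees, and the case of four binary trees has been open since 2014. We show that this case is as hard as all of nondeterministic linear time. Such an algorithm exists if and only if every problem that a nondeterministic RAM solves in $O(s)$ steps on $s$ input words has a deterministic $2^{O(s)}$-time algorithm. The same holds for three multifurcating trees and for every larger fixed number of trees. Using recent subexponential algorithms for satisfiability, we also solve the problem in time $2^{O(k\sqrt{\log k})}n^{O(1)}$ for every fixed number of multifurcating trees.

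## 1 Introduction

A rooted phylogenetic tree describes how a set of species descended from a common ancestor. After hybridization or lateral gene transfer, different genes of the same species may follow different trees. Their joint history is then a directed acyclic graph, called a *network*, in which lineages merge at *reticulations*. The least number of reticulations in a network containing all the given trees is their *hybridization number* [1].

For two binary trees, this number is one less than the least order of an acyclic agreement forest [1]. For more trees, the forest no longer determines it, since the trees may share parts of the network that lie far from every leaf. Data sets usually contain several gene trees, often with unresolved multifurcations. It is therefore important to know whether the fast algorithms for two trees extend to this setting. We first review earlier work. Throughout, $n$ is the number of leaves, $t$ the number of trees, and $k$ the allowed number of reticulations.

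**Approximation Algorithms.** The problem is NP-hard and APX-hard for two binary trees [2]. In that case it has a constant-ratio approximation algorithm if and only if Directed Feedback Vertex Set has one [3].

**Parameterized Algorithms.** Whidden *et al.* [4] gave an $O(3.18^kn)$-time algorithm for two binary trees, and Li [5] gave one with exponential factor $4.83^k$ for two multifurcating trees. There is a kernel with $20k^2$ leaves for any number of binary trees [6], and one with $4k(5k)^t$ leaves for $t$ multifurcating trees [7]. The general algorithms search through the possible shapes of the network, of which there are $2^{\Theta(k\log k)}$.

Van Iersel *et al.* [8] avoided this search for three binary trees and obtained running time $2^{O(k)}n^{O(1)}$. They left the extension to four or more trees as their main open problem. The question is also posed in [7], for both binary and multifurcating trees. By contrast, the related Maximum Agreement Forest problem has single-exponential algorithms for any number of multifurcating trees [9], and for two binary trees the base is now below $1.62$ [10].

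**Algorithms for Satisfiability.** Two recent manuscripts give subexponential algorithms for 3-SAT [11, 12], so the Exponential Time Hypothesis is not a usable basis for answering this question. Their methods extend to constraints of large arity [13] and to nondeterministic Turing machines [14].

**Our Contributions.** We determine the complexity of the open cases relative to NLIN, the class of problems solvable in nondeterministic linear time on a RAM.

1. For every reasonable function $g(k)\ge k$, the problem on four binary trees is solvable in time $2^{O(g(k))}n^{O(1)}$ if and only if every problem in NLIN is solvable in deterministic time $2^{O(g(s))}$. The same holds for three trees of which only one is multifurcating, and for every larger fixed number of trees (Theorem 7.2).
2. For every fixed number of multifurcating trees, the problem is solvable in time $2^{O(k\sqrt{\log k})}n^{O(1)}$ (Theorem 7.4). We know of no earlier algorithm with exponent $o(k\log k)$, even for four binary trees.

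Thus the question of [7, 8] has a negative answer unless all of NLIN, whose witnesses have $\Theta(s\log s)$ bits, can be decided in time $2^{O(s)}$. We do not prove this condition, which would imply $\mathrm P\ne\mathrm{NP}$, but the equivalence shows that no weaker one suffices. The first result is proved without complexity assumptions. The second uses a theorem from [13], stated in Section 2.

The accounting in our reduction resembles that of Shi, Chen, Feng and Wang [9]. They cut edges in all the trees, compare the trees two at a time until the resulting forests have the same components, and charge every cut to one quantity, the largest order of a forest. Cuts in different trees thus cost their maximum rather than their sum.

Our accounting applies to networks. We cut all the trees at common places, and bound the number of cycles in what remains by the order of a forest shared by *two* trees. With four trees, two disjoint pairs give two bounds on the same quantity. A network that pays only their maximum must give both pairs the same components. It thereby selects a permutation of $\Theta(k)$ objects, and acyclicity of the network can make this permutation encode a computation. The construction exploits the observation in [8] that, with four trees, a branching vertex of the network need not be a branching vertex of any tree.

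Section 2 contains the definitions. Sections 3–5 reduce NLIN to the Hybridization Number problem. Section 6 prepares the converse reduction, Section 7 proves the main theorems, and Section 8 concludes.

## 2 Definitions and Problem Formulations

We write $[m]=\{1,\dots,m\}$. Digraphs may have parallel arcs. Paths, cycles and components ignore directions unless called directed. A digraph is *acyclic* if it has no directed cycle.

### 2.1 Order, Excess

The *order* $Ord(H)$ of a graph $H$ is its number of components. Its *excess* is $ex(H)=|E(H)|-|V(H)|$. A forest $F$ has excess $-Ord(F)$, and a connected graph has excess at least $-1$.

**Observation 1.** *If a subgraph $H_0$ meets every component of $H$, then $ex(H)\ge ex(H_0)$. If equality holds, then each component of $H$ contains exactly one component of $H_0$. Moreover, $H_0$ then contains every cycle of $H$ and every path of $H$ with both ends in $H_0$.*

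Indeed, $H_0$ can be grown into a spanning subgraph by adding one vertex and one arc at a time. Each remaining arc raises the excess by one. So equality means that $H$ is $H_0$ with pendant trees attached.

### 2.2 $X$-tree, Network

An *out-tree* is a rooted tree directed away from its root. The *cluster* of a vertex is the set of leaves below it, and is *nontrivial* if it has at least two elements. An *$X$-tree* is an out-tree with leaf set $X$ in which every non-leaf has at least two children. It is *binary* if every non-leaf has exactly two. For $Y\subseteq X$, the restriction $T|Y$ is the $Y$-tree whose clusters are the nonempty intersections of $Y$ with clusters of $T$. An out-tree $S$ *refines* an out-tree $T$ with the same leaves if every cluster of $T$ is a cluster of $S$.

A *network* on $X$ is an acyclic digraph $N$ with a single source, its root, whose sinks are the elements of $X$ and have in-degree one. Its *reticulation number* is $r(N)=ex(N)+1$. It *displays* $T$ if it contains an out-tree that refines $T$. We call this out-tree an *embedding* of $T$, and always extend it to the root of $N$.

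A network is *binary* if its root has out-degree two and every other non-leaf has (in-degree, out-degree) equal to $(1,2)$ or $(2,1)$. Splitting and suppressing vertices makes a network binary without increasing $r(N)$ or losing a displayed tree [7].

> **Hybridization Number problem on $t$ trees** ($t$-HN)
>
> INPUT: At most $t$ $X$-trees, where $|X|=n$, and a parameter $k$.
>
> QUESTION: Is there a network $N$ with $r(N)\le k$ that displays all the trees?

The number $t$ is always a constant.

### 2.3 Nondeterministic Linear Time

We use the following form of Grandjean's class NLIN [15, 16]. An input of *length* $s$ consists of a fixed number of arrays, each holding $s$ nonnegative integers of value $O(s)$. A machine has a fixed program, and finitely many registers and work arrays, all initially zero. In one step it can:

- set a register to $0$, to $s$, to another register, or to a guessed value;
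- increment or decrement a register;
- read an array, or write a work array, at a position held in a register;
- branch on a comparison of two registers, or accept.

A problem is in NLIN if such a machine accepts exactly its yes-instances, using $O(s)$ steps and integers of value $O(s)$. Exhaustive search decides any such problem in time $2^{O(s\log s)}$.

The following theorem is used only for Lemma 7.3 and its consequences.

**Theorem 2.1** ([13, Theorem 2.2], derived there from [11, 12]). *Consider $\nu$ Boolean variables and a collection of constraints, each depending on at most $\nu^{9/10}$ variables and computable in time $\nu^{O(1)}$. If the arities of the constraints sum to $O(\nu)$, then satisfiability can be decided deterministically in time $2^{O(\nu/\sqrt{\log\nu})}$.*

### 2.4 Linking

Our reductions pass through the following problem, in which $d\ge2$ is a constant.

> **$d$-Linking problem**
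>
> INPUT: A digraph $G$, an integer $m\ge2$, and vertices $a_{x,j},b_{x,j}$ of $G$ for $x\in[m]$ and $j\in[d]$, not necessarily distinct.
>
> QUESTION: Is there a permutation $\sigma$ of $[m]$ such that the digraph $G_\sigma$, obtained by adding all the arcs $a_{x,j}\to b_{\sigma(x),j}$ to $G$, is acyclic?

The *size* of an instance is $m+|V(G)|+|E(G)|$.

## 3 From Nondeterministic Linear Time to Linking

### 3.1 Comparisons of Unary Functions

A *term* is a possibly empty composition of unary function symbols. The next lemma is a form of a known logical description of NLIN [16, 17]. We include a proof for our machine model.

**Lemma 3.1.** *For each problem in NLIN there is a fixed Boolean combination $\varphi(x)$ of comparisons $\alpha(x)\le\beta(x)$ between terms, whose symbols are divided into given and unknown ones, with the following property. From an input of length $s$, one can compute in polynomial time a domain $D=\{0,\dots,M-1\}$, with $M=O(s)$, and the given functions on $D$. The input is a yes-instance if and only if the unknown functions $D\to D$ can be chosen so that $\varphi(x)$ holds for all $x\in D$.*

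*Proof.* Let $M$ exceed the number of steps, the number of program lines, and every integer used. The given functions are the input arrays padded with zeros, the necessary constants, and the maps $x\mapsto x\pm1$ truncated at the ends of $D$. Let the accepting instruction repeat forever.

Unknown functions record the program line and the registers before step $x$. For each work array, unknown functions $cell(x)$ and $val(x)$ record the position accessed in step $x$ and its content after that step. A step that does not use the array is treated as reading position $0$. Comparisons express the initial state, the bound on the integers, the effect of each instruction, and acceptance at $x=M-1$.

It remains to check the values read. For each work array, take another unknown function $\pi$, and require the pairs $(cell(\pi(x)),\pi(x))$ to increase strictly in lexicographic order. Then $\pi$ is a permutation that lists the steps by position and then by time. If step $\pi(x)$ is a read, require $val(\pi(x))=val(\pi(x-1))$ when $x>0$ and the two steps access the same position, and $val(\pi(x))=0$ otherwise. These conditions say exactly that every read returns the current content of its cell. ∎

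### 3.2 Requirements and Loops

A *requirement* on a finite linearly ordered set $D$ is a condition
$$\alpha(x)\lhd\beta(x)\quad\text{for all }x\in U,$$
where $U\subseteq D$, the symbol $\lhd$ is $<$ or $\le$, and $\alpha=\alpha_p\circ\dots\circ\alpha_1$ and $\beta=\beta_q\circ\dots\circ\beta_1$ are compositions of functions on $D$.

Its *loop* is a digraph with layers $A_0,\dots,A_p,C,B_q,\dots,B_0$, each a copy of $D$, and the following arcs:

1. from $x\in A_{i-1}$ to $\alpha_i(x)\in A_i$;
2. from $y\in A_p$ to $y\in C$ if $\lhd$ is $<$, and to the predecessor of $y$ in $C$, if there is one, if $\lhd$ is $\le$;
3. from $y\in C$ to its predecessor in $C$, if there is one, and to $y\in B_q$;
4. from $\beta_i(x)\in B_i$ to $x\in B_{i-1}$;
5. from $x\in B_0$ to $x\in A_0$, for $x\in U$.

**Lemma 3.2.** *A requirement holds if and only if its loop is acyclic.*

*Proof.* The arcs of kinds 1–4 form an acyclic digraph. In it, $x\in A_0$ reaches $x'\in B_0$ exactly when $\alpha(x)\lhd\beta(x')$ is false. Hence a violation at some $x\in U$ gives a directed cycle.

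Suppose the requirement holds. If a directed cycle uses arcs of kind 5 at $x$ and next at $x'$, then $\alpha(x)\lhd\beta(x)$ is true and $\alpha(x)\lhd\beta(x')$ is false. So $\beta(x')<\beta(x)$, which cannot hold all the way around the cycle. ∎

**Lemma 3.3.** *For each problem in NLIN there is a constant $d$ such that an input of length $s$ can be turned, in time $2^{O(s)}$, into $2^{O(s)}$ instances of $d$-Linking of size $O(s)$. The input is a yes-instance if and only if at least one of them is.*

*Proof.* Apply Lemma 3.1, followed by three stages.

**Stage-1.** For each comparison in $\varphi$, branch on the set of $x\in D$ at which it is true. Discard a branch if these truth values make $\varphi(x)$ false for some $x$. In each of the $2^{O(s)}$ remaining branches, the chosen truth values amount to a constant number of requirements.

**Stage-2.** Every function on $D$ can be written as $\mu\circ\pi$, with $\mu$ nondecreasing and $\pi$ a permutation. For each unknown function, branch on the at most $4^M$ choices of $\mu$. All unknowns are now permutations.

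For each unknown $\pi$, add an unknown permutation $\bar\pi$ and the requirement $\bar\pi(\pi(x))\le x$ on $D$. This holds exactly when $\bar\pi=\pi^{-1}$. Take the disjoint union of all the loops, writing the arcs of kind 4 for $\pi$ as $y\to\bar\pi(y)$. The result is a known digraph together with a constant number of *unknown steps*. Each step adds the arcs $x\to\pi_c(x)$ between two layers, for one of the unknown permutations $\pi_1,\dots,\pi_h$.

**Stage-3.** Order $D'=[h]\times D$ lexicographically, identify it with $[m]$, and let $\sigma$ be an unknown permutation of $D'$. Put $\lambda(c,x)=(c,0)$, and add the loop for the requirement $\lambda(\sigma(z))\le\lambda(z)$ on $D'$. As $\sigma$ is a permutation, this requirement holds exactly when $\sigma$ preserves first coordinates. In that case $\sigma(c,x)=(c,\pi_c(x))$ for permutations $\pi_c$.

Let $G$ be the known part of all the loops, and give each unknown step an index $j$. For the step of the last loop, let $a_{z,j}$ and $b_{z,j}$ be the copies of $z$ in its two layers. For a step that uses $\pi_c$, let $a_{(c,x),j}$ and $b_{(c,x),j}$ be the copies of $x$ in its two layers. For $c'\ne c$, let $a_{(c',x),j}$ and $b_{(c',x),j}$ be new isolated vertices of $G$.

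By Lemma 3.2, some $G_\sigma$ is acyclic if and only if the requirements of the branch can be satisfied. ∎

## 4 Gadgets and Their Realizations

A *gadget* $\Gamma$ with $t$ colors has two disjoint sets of *terminals*, called *inlets* and *outlets*, and a set of *pieces*. Each piece has a color in $[t]$. It is an out-tree whose root is an inlet with one child and whose leaves are outlets. Its other vertices have at least two children and belong to no other piece. We require that:

- pieces of the same color are disjoint;
- every terminal lies in a piece;
- for every outlet, there is a color none of whose pieces contains it.

A *realization* of $\Gamma$ is an acyclic digraph $K$ that is the union of out-trees $P^*$, one for each piece $P$. The *image* $P^*$ has the same root and leaves as $P$ and refines $P$. Images of the same color must be vertex-disjoint. Inlets must be sources of $K$ and outlets must be sinks, so an image contains no terminals but its own. The union of the pieces themselves is one realization, denoted by $K_\Gamma$.

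### 4.1 Accounting for Two Colors

A set $\mathcal P$ of pieces is a *pair family* if it uses at most two colors and any two of its pieces share at most one terminal. Its *incidence graph* $I(\mathcal P)$ has the pieces as vertices and one edge for each shared terminal. In a given realization, let $\mathcal P^*$ be the union of the images of the pieces in $\mathcal P$. The family is *tight* if any two of these images that meet have a common terminal and a connected intersection.

**Lemma 4.1.** *For every pair family $\mathcal P$ and every realization, $ex(\mathcal P^*)\ge ex(I(\mathcal P))$, with equality if and only if $\mathcal P$ is tight.*

*Proof.* The images of the two colors form forests $F_1$ and $F_2$. Hence
$$ex(\mathcal P^*)=ex(F_1)+ex(F_2)-ex(F_1\cap F_2)=Ord(F_1\cap F_2)-|\mathcal P|.$$
A component of $F_1\cap F_2$ lies in one image of each color, so it contains at most one shared terminal. Thus $Ord(F_1\cap F_2)$ is at least the number of edges of $I(\mathcal P)$. Equality holds exactly when every component contains a shared terminal, which is tightness. ∎

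Subfamilies of a tight family are tight. Also, for a tight family the components of $\mathcal P^*$ correspond to those of $I(\mathcal P)$.

### 4.2 From a Gadget to Trees

A *frame* for $\Gamma$ is a digraph $H$ that contains all the terminals and has no arc leaving an inlet or entering an outlet. Its other vertices belong to no realization. The next lemma uses long common chains to hold a frame in place. The pigeonhole argument for such chains is familiar from kernelization [6, 7].

**Lemma 4.2.** *Let $\Gamma$ be a gadget with $t\ge2$ colors, $H$ a frame, and $e\ge0$ an integer. Let $s$ be $e$ plus the total size of $\Gamma$ and $H$. In time polynomial in $s$, one can construct an instance $(T_1,\dots,T_t;k)$ of $t$-HN, with $k=O(s)$, that is a yes-instance if and only if $\Gamma$ has a realization $K$ with $ex(K)\le e$ and $K\cup H$ acyclic. The tree $T_i$ is binary if all out-degrees in the pieces of color $i$ are at most two.*

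*Proof.* If $K_\Gamma\cup H$ has a directed cycle, then so does $K\cup H$ for every realization $K$, and we output a fixed binary no-instance. Assume from now on that it is acyclic.

(1) *Construction.* In $H$, give each outlet an arc to a new vertex. Add a vertex $\rho$ with an arc to every other vertex. Then, at each vertex, replace the entering arcs by a binary in-tree and the leaving arcs by a binary out-tree, each attached to the vertex by a single arc.

Call the resulting digraph $H'$, its arcs *wires*, and its non-terminal vertices *free*. It has size $O(s)$, its only source is $\rho$, and all its in-degrees and out-degrees are at most two. Each inlet, and also $\rho$, is incident with exactly one wire. Each outlet has one entering and one leaving wire. Each vertex of in-degree two is free and has a leaving wire. For every realization $K$, the digraph $K\cup H'$ is acyclic exactly when $K\cup H$ is.

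Let there be $n_w$ wires and $n_f$ free vertices, and put
$$k=e+n_w-n_f+1.$$
Subdivide every wire by $2k+3$ vertices, and attach a new leaf to each of them. Let $H''$ be the result and $X$ the set of new leaves.

To build $T_i$, take $H''$ together with the pieces of color $i$. At each outlet of such a piece, delete the entering arc of $H''$. At each free vertex with two entering arcs, keep only the first if $i=1$, and only the second otherwise. This gives an out-tree rooted at $\rho$. Repeatedly delete sinks outside $X$, and suppress vertices of out-degree one. The result is $T_i$. Note that the last arc of each wire is kept for at least one color.

(2) *From a realization to a network.* Let $K$ be as in the statement. Then $K\cup H''$ is acyclic, has the single source $\rho$, and has excess $ex(K)+n_w-n_f\le k-1$. Repeatedly deleting sinks outside $X$ gives a network and does not increase the excess. Using images in place of pieces in the construction of $T_i$, and omitting the suppressions, gives an embedding of $T_i$ in this network.

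(3) *Cutting a network.* Conversely, let $N$ be a network with $r(N)\le k$ and embeddings $S_1,\dots,S_t$. Deleting all arcs that enter vertices of in-degree at least two leaves at most $k+1$ out-trees. So for each wire $\omega$, one of these out-trees, $C$, contains three leaves $x,y,z$ of $\omega$, listed in their order along $\omega$. Every $S_i$ contains the paths from the root of $C$ to these leaves. Let $v$ be the least common ancestor of $y$ and $z$ in $C$.

In $T_i$, the parent $p_\omega$ of $y$ has a cluster $A\cup\{y\}$, where $A$ is a cluster containing $z$ but not $x$. Both are clusters of $S_i$. Any cluster of $S_i$ that contains $y$ and $z$ meets $A$ without lying in it, and so contains $A$. Hence $v$ has cluster $A\cup\{y\}$ in $S_i$. This cluster omits $x$, so $v$ is not the root of $C$. Therefore $v$ has a unique entering arc, which lies in every $S_i$. Distinct wires give distinct arcs, because the clusters differ.

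Subdivide this arc twice and delete the middle arc. Call the tail and head of the deleted arc the *upper end* and *lower end* of $\omega$. Doing this for all wires gives a digraph $N'$ with
$$ex(N')=r(N)-1-n_w\le e-n_f.$$
The deleted arcs have the same clusters in $S_i$ as the vertices $p_\omega$ have in $T_i$, so they are nested in the same way. This gives two facts.

- (a) If a piece of color $i$ has its inlet at the head of $\omega$ and an outlet at the tail of $\omega'$, then $S_i\cap N'$ contains a directed path from the lower end of $\omega$ to the upper end of $\omega'$.
- (b) If the head of $\omega$ is the tail of $\omega'$, then $N'$ contains such a path. To see this, use a color for which the last arc of $\omega$ is kept.

(4) *Extracting a realization.* Identify each inlet with the lower end of its wire, and each outlet with the upper end of its leaving wire. For each piece $P$, let $P^*$ be the union of its paths in (a). Let $K$ be the union of these images.

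Inlets are sources of $K$ and outlets are sinks. Images of color $i$ lie in different components of $S_i\cap N'$, so they are disjoint. A branching vertex of a piece $P$ of color $i$ is a vertex of $T_i$. The lowest vertex of $S_i$ with the same cluster lies in $P^*$ and has the same outlets of $P$ below it. So $P^*$ refines $P$, and $K$ is a realization.

By (b), every directed path of $H$ from an outlet to an inlet yields a directed path between the same terminals in the subdivided network $N$. Since $H$ and $N$ are acyclic, so is $K\cup H$.

Finally, assign the upper end of each wire to its tail in $H'$, and the lower end to its head. By (b) and the degree conditions on $H'$, all ends assigned to one vertex lie in one component of $N'$. If that vertex is a terminal, the component meets $K$. Every component of $N'$ contains an end, since $N$ is connected. Hence at most $n_f$ components avoid $K$. Each has excess at least $-1$, so Observation 1 gives $ex(K)\le ex(N')+n_f\le e$. ∎

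## 5 Analysis for Four Trees and for Three Trees

Fix an instance of $d$-Linking of size $s$, with digraph $G$. In each of the two cases, we give a gadget whose realizations of least excess select a permutation.

### 5.1 Case 1: Four Binary Trees

A *flower* uses two colors, and consists of a central piece and $d$ *rings*.

- The central piece has the first color. It has its own inlet, above a fixed binary tree on outlets $w_1,\dots,w_d$.
- Ring $j$ has inlets $u_{j,l}$ and outlets $v_{j,l}$, where $l$ ranges over the integers modulo $j+1$. For each $l$, it has a piece $u_{j,l}\to v_{j,l}$ of the first color and a piece $u_{j,l}\to v_{j,l+1}$ of the second color.
- As the one exception, the piece of the second color at $u_{j,0}$ has the two outlets $v_{j,1}$ and $w_j$.

A flower is a pair family. The incidence graph of each ring is a cycle, and the central piece is joined once to each of these cycles. So the incidence graph of a flower is connected and has excess $d-1\ge1$.

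A *sink of a cycle* is a vertex entered by both of its arcs on the cycle.

**Lemma 5.1.** *If a flower is tight in a realization, then its image contains exactly $d$ cycles, one in the image of each ring. The cycle of ring $j$ has exactly $j+1$ sinks, and one of them has a directed path to $v_{j,0}$.*

*Proof.* By Lemma 4.1, the image of a ring is connected and has excess zero, so it contains exactly one cycle. By tightness, the images of different rings are disjoint. The image of the flower is connected and has excess $d-1$, so its cycle space has dimension $d$. The $d$ disjoint cycles span this space, and hence there are no other cycles.

Consider ring $j$. Each vertex lies in at most one image of each color, and each image gives it at most one entering arc. So a sink of the cycle lies in two images $P^*$ and $Q^*$, and is the top vertex of the out-tree $P^*\cap Q^*$. The terminal shared by $P$ and $Q$ is an outlet. Otherwise the top vertex would be their common inlet, which has no entering arc.

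Conversely, let pieces $P$ and $Q$ of the ring share an outlet, and let $r$ be the top vertex of $P^*\cap Q^*$. Their inlets differ, so $r$ is entered by distinct arcs $f$ of $P^*$ and $f'$ of $Q^*$. Neither arc lies in another image of the ring. Deleting $f$ splits $P^*$ into a part containing its inlet and a part containing $r$. The other images of the ring have a connected union that meets both parts. So $f$ is not a bridge, and lies on the cycle. The same holds for $f'$, and thus $r$ is a sink of the cycle.

The sinks therefore correspond bijectively to the $j+1$ outlets $v_{j,l}$, and each has a directed path to its outlet. ∎

**Theorem 5.2.** *The $d$-Linking instance can be transformed in polynomial time into an equivalent instance of $4$-HN with binary trees and $k=O(s)$.*

*Proof.* The gadget consists of disjoint flowers: $A_1,\dots,A_m$ in colors $1,2$, and $B_1,\dots,B_m$ in colors $3,4$. Put $e=m(d-1)$. The frame $H$ consists of $G$, the terminals, and the following arcs:

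- from $a_{x,j}$ to every inlet of ring $j$ of $A_x$;
- from the outlet $v_{j,0}$ of $B_y$ to $b_{y,j}$.

By Lemma 4.2, it suffices to show that some $G_\sigma$ is acyclic if and only if there is a realization $K$ with $ex(K)\le e$ and $K\cup H$ acyclic.

(1) Let $G_\sigma$ be acyclic. For each $x$, take a new copy of the union of the pieces of a flower. Join the inlets of both $A_x$ and $B_{\sigma(x)}$ by arcs to the corresponding vertices of the copy. Join each outlet vertex of the copy to the corresponding outlets of both flowers.

This gives a realization $K$ of excess $m(d-1)$. Among the outlets that have a leaving arc in $H$, the inlets of ring $j$ of $A_x$ together reach exactly one, the outlet $v_{j,0}$ of $B_{\sigma(x)}$. A directed cycle of $K\cup H$ would therefore give one in $G_\sigma$.

(2) Let $ex(K)\le e$, and let $K\cup H$ be acyclic. Let $K_A$ be the union of the images of $A_1,\dots,A_m$. By Lemma 4.1, $ex(K_A)\ge e$. A component of $K$ that avoids $K_A$ is a union of images of flowers $B_y$, so it has excess at least $1$ by the same lemma. Observation 1 now shows that there is no such component, and that $ex(K)=ex(K_A)=e$.

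Hence the pieces of colors $1,2$ form a tight family. Each component of $K$ contains the image of exactly one $A_x$, and this image contains all cycles of the component. The same argument applies to colors $3,4$. So there is a permutation $\sigma$ such that the images of $A_x$ and $B_{\sigma(x)}$ have the same cycles.

By Lemma 5.1, the number of sinks identifies the ring to which a cycle belongs. Thus ring $j$ of $A_x$ and ring $j$ of $B_{\sigma(x)}$ have the same cycle. Some vertex of this cycle reaches the outlet $v_{j,0}$ of $B_{\sigma(x)}$, and every vertex of it is reached from an inlet of ring $j$ of $A_x$. So $K\cup H$ has a directed path of positive length from $a_{x,j}$ to $b_{\sigma(x),j}$ for all $x$ and $j$. It follows that $G_\sigma$ is acyclic. ∎

### 5.2 Case 2: Three Trees, One of Them Multifurcating

**Theorem 5.3.** *The $d$-Linking instance can be transformed in polynomial time into an equivalent instance of $3$-HN in which two trees are binary and $k=O(s)$.*

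*Proof.* Duplicate the indices by setting $a_{x,j+d}=a_{x,j}$ and $b_{x,j+d}=b_{x,j}$ for $j\in[d]$. Fix a binary tree $T_0$ with leaf set $[2d]$. For $x,y\in[m]$ and $j\in[2d]$, take the following pieces, each with its own inlet:

- $A_x$, of color 1: a copy of $T_0$ with outlets $w_{x,1},\dots,w_{x,2d}$;
- $R_j$, of color 1: a star with outlets $v_{1,j},\dots,v_{m,j},v'_{1,j},\dots,v'_{m,j}$;
- $C_{x,j}$, of color 2: a piece with inlet $u_{x,j}$ and the two outlets $w_{x,j}$ and $v_{x,j}$;
- $B_y$, of color 3: a copy of $T_0$ with outlets $v'_{y,1},\dots,v'_{y,2d}$.

The pieces of colors 1 and 2 form a pair family $\mathcal P$. Its incidence graph is a subdivision of the complete bipartite graph $K_{m,2d}$, of excess $e=2dm-m-2d\ge0$. The frame $H$ consists of $G$, the terminals, and the arcs $a_{x,j}\to u_{x,j}$ and $v'_{y,j}\to b_{y,j}$. Again we apply Lemma 4.2.

(1) Let $G_\sigma$ be acyclic. For each $x$, take a new copy of $T_0$ with leaves $r_{x,j}$, and join the inlets of $A_x$ and $B_{\sigma(x)}$ to its root. For each $j$, add a vertex $r'_{x,j}$, an arc to it from the inlet of $R_j$, and the arcs
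$$u_{x,j}\to r_{x,j},\quad r_{x,j}\to w_{x,j},\quad r_{x,j}\to r'_{x,j},\quad r'_{x,j}\to v_{x,j},\quad r'_{x,j}\to v'_{\sigma(x),j}.$$
Let the image of a piece consist of the directed paths from its inlet to its outlets. This gives a realization $K$ in which $\mathcal P$ is tight and color 3 adds only pendant arcs. Thus $ex(K)=e$. Among the outlets that have a leaving arc in $H$, the inlet $u_{x,j}$ reaches only $v'_{\sigma(x),j}$. Hence $K\cup H$ is acyclic.

(2) Let $ex(K)\le e$, and let $K\cup H$ be acyclic. Since $K$ is connected, Observation 1 and Lemma 4.1 give $ex(K)=ex(\mathcal P^*)=e$. So $\mathcal P$ is tight, and every path in $B_y^*$ between two outlets lies in $\mathcal P^*$.

By tightness, $C_{x,j}^*$ meets $A_x^*$ and $R_j^*$ in two disjoint subtrees, and meets no other image in $\mathcal P$. Let $Q_{x,j}$ be the path in $C_{x,j}^*$ between these subtrees. Then $\mathcal P^*$ consists of the disjoint trees $A_x^*$ and $R_j^*$, the paths $Q_{x,j}$, and pendant trees. A path between outlets in different stars can therefore leave $R_j^*$ only by traversing some $Q_{x,j}$.

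Hence, for each $j$, each of the $m$ disjoint trees $B_y^*$ contains one of the $m$ paths $Q_{1,j},\dots,Q_{m,j}$. It follows that each contains exactly one. A path in $B_y^*$ between two outlets thus cannot pass through a third star, as this would require two such paths at that star. So the $2d$ paths contained in $B_y^*$ have the same first index $x$. Setting $\sigma(x)=y$ defines a permutation.

For $j\in[d]$, consider the path in $B_y^*$ between $v'_{y,j}$ and $v'_{y,j+d}$, and a vertex $p$ of $A_x^*$ on it. Since $B_y^*$ is an out-tree, the subpath from $p$ to at least one of the two ends is directed. This subpath traverses $Q_{x,j'}$ for some $j'\in\{j,j+d\}$, and every vertex of $Q_{x,j'}$ is reachable from $u_{x,j'}$. So $K\cup H$ has a directed path of positive length from $a_{x,j}$ to $b_{\sigma(x),j}$. It follows that $G_\sigma$ is acyclic. ∎

## 6 Analysis for Common Chains

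We now reduce an instance $(T_1,\dots,T_t;k)$ to $2^{O(k)}$ instances with $O(k)$ leaves. For binary trees, a related branching on chains appears in [8]. For multifurcating trees, we must also record in which trees each cut of a chain is made.

**Reduction Rule 1.** If $|X|\ge3$ and two leaves $x,y$ have a common parent in every tree, then restrict all the trees to $X\setminus\{y\}$.

This standard rule [7] is safe. Deleting a leaf from a network does not increase its reticulation number. Conversely, every nontrivial cluster contains both or neither of $x$ and $y$, so $y$ can be reattached to the arc entering $x$.

In this section we assume that $|X|\ge3$ and that the rule does not apply. Then no binary network displaying the trees has two leaves with a common parent. In particular the answer is no for $k=0$, and we assume $k\ge1$.

### 6.1 Chains, Sides, Blocks

A sequence $Z=(z_1,\dots,z_\ell)$ of distinct leaves is a *chain* if, for each $i$, there is a set $W_i\subseteq X\setminus Z$ with the following property. Every nontrivial cluster of $T_i$ that meets $Z$ without containing it has the form
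$$\{z_j,\dots,z_\ell\}\cup W_i,\qquad 2\le j\le\ell.\tag{1}$$
The *gap* $(z_{j-1},z_j)$ has *color* $i$ if the set (1) is a nontrivial cluster of $T_i$. Since Reduction Rule 1 does not apply, every gap has at least one color. An interval of a chain is a chain, and chains can be recognized in polynomial time.

Let $N$ be a binary network displaying the trees, with $r=r(N)\le k$. A vertex of out-degree two is *light* if it has a leaf child. The light vertices induce disjoint directed paths. The leaves attached to one such path, listed from top to bottom, form a *side*. A leaf whose parent has in-degree two is a side by itself. The next lemma is essentially the count of sides in [6, 7].

**Lemma 6.1.** *The network $N$ has at most $5k$ sides, and each is a chain.*

*Proof.* There are $n+r-1$ vertices of out-degree two, and at least $n-r$ of them are light. Each side starts at the root or at the head of an arc leaving a vertex that is not light. This gives at most $1+2(2r-1)+r\le5k$ sides.

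A side with one leaf is trivially a chain. For a longer side, every embedding contains the whole path to which the side is attached. Take $W_i$ to be the cluster of the parent of $z_\ell$ in the embedding of $T_i$, with $z_\ell$ removed. ∎

Put $\kappa=10(t+1)k$.

**Lemma 6.2.** *In polynomial time, one can compute a linear order of $X$ and a division of it into intervals, called blocks, each of which is a chain. If a network $N$ as above exists, then there are at most $\kappa$ blocks, and the order can also be divided into at most $\kappa$ intervals of sides of $N$.*

*Proof.* Write $x\preceq y$ if every nontrivial cluster, in any of the trees, that contains $x$ also contains $y$. This is a partial order, because Reduction Rule 1 does not apply. Let $next(x)$ be the least element of $\{y\ne x:x\preceq y\}$, if there is a least element.

Draw the arc $x\to next(x)$ whenever no other leaf has the same value of $next$. These arcs form disjoint directed paths covering $X$, some of which may be single leaves. Concatenate the paths to obtain the linear order. Divide it into blocks by repeatedly taking the longest initial interval that is a chain.

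Call a leaf $z_j$ of a side $(z_1,\dots,z_\ell)$ *regular* if $j<\ell$ and every color of the gap $(z_j,z_{j+1})$ also occurs on an earlier gap of that side. Each side has at most $t+1$ irregular leaves, so there are at most $\kappa/2$ in total.

We claim that $next(z_j)=z_{j+1}$ for regular $z_j$. By (1), $z_1\preceq\dots\preceq z_\ell$. Let $y\ne z_j$ satisfy $z_j\preceq y$, and let $C$ be a nontrivial cluster of $T_i$ containing $z_{j+1}$. We must show that $y\in C$. This is clear if $z_j\in C$. Otherwise $C=\{z_{j+1},\dots,z_\ell\}\cup W_i$. By regularity, $T_i$ also has a cluster $\{z_h,\dots,z_\ell\}\cup W_i$ with $h\le j$, and this cluster contains $y$. Antisymmetry excludes $y\in\{z_h,\dots,z_{j-1}\}$, so $y\in C$. This proves the claim.

Thus $next$ is injective on regular leaves, and each irregular leaf prevents the arc of at most one regular leaf from being drawn. So at least $n-\kappa$ consecutive pairs of our order are consecutive on a side. The order therefore divides into at most $\kappa$ intervals of sides. These intervals are chains, and intervals of chains are chains, so the greedy division has at most $\kappa$ blocks. ∎

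### 6.2 Branching on the Cuts

A *sample* is a set $Y\subseteq X$ that contains the first leaf and the last two leaves of every block, or the whole block if it is a single leaf. Two leaves $x,y\in Y$, in this order in one block, are *neighbors* if no leaf of $Y$ lies between them. The pair is *marked* if some leaf of $X$ lies between them. Its *color set* consists of the colors of all gaps between them. The *type* of $Y$ lists, for each block and in order, the color set of every pair of neighbors and whether the pair is marked.

A network on $Y$ is *admissible* if it displays every $T_i|Y$ and, for every marked pair $(x,y)$, the parent of $y$ has in-degree one and is a child of the parent of $x$.

> **Skeleton problem**
>
> INPUT: The trees $T_i|Y$, the marked pairs, and $k$ in unary.
>
> QUESTION: Is there an admissible network with reticulation number at most $k$ and at most $2(|Y|+k)$ vertices?

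**Branching Rule 1.** For every type attained by a sample with at most $5\kappa$ leaves, choose one sample of that type and create its Skeleton instance.

**Lemma 6.3.** *Branching Rule 1 creates $2^{O(k)}$ instances in time $2^{O(k)}n^{O(1)}$. The original instance is a yes-instance if and only if at least one of them is.*

*Proof.* A type is a word of length $O(\kappa)$ over an alphabet of $2^{t+1}+1$ letters, one of which separates blocks. For each word, a left-to-right dynamic program over the possible positions of the successive sampled leaves finds a sample of that type, or shows that none exists. This proves the bounds. Correctness follows from three claims.

(a) *Samples of the same type give isomorphic Skeleton instances.* We may assume that the samples differ in only one block $Z$. Match their leaves in $Z$ in order. This preserves marks, singletons, and the restrictions of clusters that contain or avoid $Z$. A cluster of the form (1) restricts to the sampled part of $W_i$ together with a suffix of the sampled part of $Z$. A given proper suffix occurs exactly when $i$ is in the color set of the pair of neighbors ending at its first leaf. So these restrictions are preserved too.

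(b) *If the original instance is a yes-instance, then so is the instance of some sample with at most $5\kappa$ leaves.* Take a binary solution $N$. The common refinement of the two divisions in Lemma 6.2 has at most $2\kappa$ intervals. Let $Y$ contain both ends of each interval and the last but one leaf of each block. Then $|Y|\le5\kappa$. Each marked pair, together with the leaves between them, is an interval of a side.

Delete the leaves outside $Y$ from $N$ and suppress their parents. The result is admissible. It is binary with $r\le k$ reticulations, so it has $2|Y|+2r-1$ vertices.

(c) *An admissible network extends to a network that displays all the $T_i$ and has the same reticulation number.* Treat the marked pairs one at a time, and let $Y$ denote the current leaf set. Let $(z_a,z_b)$ be a marked pair in a block $(z_1,\dots,z_\ell)$. Then $b<\ell$, since the last two leaves are sampled. Let $q$ and $q'$ be the parents of $z_a$ and $z_b$.

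Subdivide the arc $q\to q'$ and attach $z_{a+1},\dots,z_{b-1}$ in order. This changes neither the excess nor the condition on the other marked pairs. Every embedding contains this arc, so it extends to the new leaves. Let $C$ be a nontrivial cluster of $T_i$. There are three cases.

- If $C$ avoids $z_a,\dots,z_b$, then its restriction is unchanged, and so is the cluster of a vertex representing it.
- If $C$ contains $z_a$, then it contains $z_a,\dots,z_b$. The set $C\cap Y$ is the cluster of $q$ or of an ancestor of $q$, and this vertex gains all the new leaves.
- Otherwise $C$ has the form (1) with $a<j\le b$. Then $C\cap Y$ contains $z_b$ and $z_\ell$ but not $z_a$. The only vertex of the embedding that can have this cluster is $q'$. After the insertion, the parent of $z_j$ has the required cluster.

So the extended network displays the trees restricted to the enlarged leaf set. After all marked pairs are treated, this leaf set is $X$. ∎

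## 7 Parameterized Algorithm for the $t$-HN Problem

**Lemma 7.1.** *The Skeleton problem is in NLIN, with input length $O(|Y|+k)$.*

*Proof.* Guess the arcs of the network, with the vertices numbered in topological order. The degree conditions, the reticulation number and the marked pairs can be checked in linear time.

For each $i$, guess an out-tree $S_i$ with leaf set $Y$ in the network, given by parent pointers, and a map $\psi$ from its vertices to those of $T_i|Y$. Check in linear time that:

- $\psi$ maps root to root and fixes $Y$;
- it maps every arc to an arc or to a single vertex;
- every arc of $T_i|Y$ has exactly one preimage.

Such a map exists exactly when $S_i$ contracts to $T_i|Y$, that is, when $S_i$ refines $T_i|Y$. ∎

The algorithm is given in Figure 1. It may use any deterministic algorithm for the Skeleton problem.

> **Alg-HN**
>
> INPUT: $X$-trees $T_1,\dots,T_t$ and a parameter $k$.
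>
> OUTPUT: Whether a network with reticulation number at most $k$ displays all the trees.
>
> 1. Apply Reduction Rule 1 as long as possible.
> 2. **If** $|X|\le2$, **then** return "yes". Otherwise, **if** $k=0$, **then** return "no".
> 3. Compute the blocks. **If** there are more than $\kappa$, **then** return "no".
> 4. Apply Branching Rule 1 and solve each Skeleton instance.
> 5. Return "yes" if one of them is a yes-instance, and "no" otherwise.

*Figure 1: The algorithm for $t$-HN.*

**Theorem 7.2.** *Let $g$ be nondecreasing, with $g(s)\ge s$ and $g(2s)=O(g(s))$ for large $s$. The following statements about deterministic algorithms are equivalent.*

1. *The $4$-HN problem on binary trees is solvable in time $2^{O(g(k))}n^{O(1)}$.*
2. *The $3$-HN problem with at most one multifurcating tree is solvable in time $2^{O(g(k))}n^{O(1)}$.*
3. *For every fixed $t$, the $t$-HN problem is solvable in time $2^{O(g(k))}n^{O(1)}$.*
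4. *Every problem in NLIN is solvable in time $2^{O(g(s))}$.*

*Proof.* Statement 3 implies statements 1 and 2.

Assume statement 1 or 2, and take a problem in NLIN. Lemma 3.3, followed by Theorem 5.2 or 5.3, turns an input of length $s$ into $2^{O(s)}$ instances of the corresponding tree problem. Each has $k=O(s)$ and $n=s^{O(1)}$. Solving all of them takes time $2^{O(s)}\cdot2^{O(g(O(s)))}=2^{O(g(s))}$. This proves statement 4.

Assume statement 4. Alg-HN is correct by Lemmas 6.2 and 6.3. It creates $2^{O(k)}$ Skeleton instances of length $O(k)$. By Lemma 7.1, each is solvable in time $2^{O(g(k))}$. This proves statement 3. ∎

The choice $g(k)=k$ gives the equivalence for the question of [7, 8]. To obtain an algorithm, we apply Theorem 2.1 with the classical three-stage decomposition of permutations [18]. Subexponential simulation of nondeterministic Turing machines is due to [14]; here we need a statement for RAMs.

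**Lemma 7.3.** *Every problem in NLIN is solvable in deterministic time $2^{O(s\sqrt{\log s})}$.*

*Proof.* By Lemma 3.3, it suffices to solve an instance of $d$-Linking of size $s$ in this time. It is a yes-instance exactly when there are a permutation $\sigma$ and $\lceil\log_2s\rceil$-bit numbers $h(v)$, for $v\in V(G)$, such that $h$ increases strictly along the arcs of $G$ and $h(a_{x,j})<h(b_{\sigma(x),j})$ for all $x$ and $j$.

Let $q=\lceil\sqrt m\rceil$. The variables are the bits of the numbers $h(v)$ and the bits of four $q\times q$ arrays whose cells hold $d$-tuples of such numbers. Besides one constraint for each arc of $G$, impose the following constraints.

- In the first array, cell $x\le m$ equals $(h(a_{x,j}))_{j\in[d]}$, and the remaining cells are zero.
- Each row of the second array is a rearrangement of the same row of the first.
- Each column of the third array is a rearrangement of the same column of the second.
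- Each row of the fourth array is a rearrangement of the same row of the third.
- In the fourth array, cell $y\le m$ is smaller than $(h(b_{y,j}))_{j\in[d]}$ in every coordinate, and the remaining cells are zero.

In a satisfying assignment, the first $m$ cells of the fourth array are a rearrangement of those of the first. This gives $\sigma$.

Conversely, extend $\sigma$ by the identity to all $q^2$ cells. For each cell, draw an edge from its row to the row of its destination. The resulting $q$-regular bipartite multigraph has a proper edge coloring with $q$ colors. Move each tuple within its row to the column given by its color, then within that column to its destination row, and then to its destination. This fills the arrays as required.

After adding unused variables if necessary, there are $\nu=\Theta(s\log s)$ variables. There are $O(s)$ constraints of arity $O(\log s)$ and $3q$ constraints of arity $O(q\log s)$, all computable in polynomial time. For large $s$, Theorem 2.1 applies and gives running time $2^{O(\nu/\sqrt{\log\nu})}=2^{O(s\sqrt{\log s})}$. ∎

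Lemma 7.3 and Theorem 7.2 together give our second result.

**Theorem 7.4.** *For every fixed $t$, Alg-HN solves the Hybridization Number problem on $t$ rooted multifurcating trees in deterministic time $2^{O(k\sqrt{\log k})}n^{O(1)}$.*

Finally, we state what a faster algorithm would mean for Turing machines. The proof is the usual packing of tape symbols into words [15].

**Corollary 7.5.** *Suppose that $4$-HN on binary trees is solvable in time $2^{O(g(k))}n^{O(1)}$, with $g$ as in Theorem 7.2. Then every language accepted by a nondeterministic multitape Turing machine in linear time is decidable, on inputs of length $\ell$, in deterministic time $2^{O(g(\ell/\log\ell))}$.*

*Proof.* Divide the tapes into cells of $b=\lceil\delta\log\ell\rceil$ symbols. During $b$ steps, each head stays within its current cell and the two adjacent cells. For a small constant $\delta>0$, there are $O(\sqrt\ell)$ possible $b$-step transitions of these cells, the head positions and the state. They can be tabulated in polynomial time.

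Give this table and the packed input to a nondeterministic RAM, as an input of length $O(\ell/\log\ell)$. The RAM stores the tapes in work arrays. It simulates $b$ steps in constant time by guessing a row of the table, checking it against the current configuration, and updating the configuration. Now apply statement 4 of Theorem 7.2. ∎

A single-exponential algorithm for four trees would thus give the exponent $\ell/\log\ell$ for all such machines, whereas Theorem 7.4 corresponds to the exponent $\ell/\sqrt{\log\ell}$.

## 8 Conclusion

We have shown that the Hybridization Number problem on four binary trees, or on three multifurcating trees, has the same deterministic exponent as nondeterministic linear time, up to constant factors. Any larger fixed number of trees is no harder. Together with [4, 5, 8], this classifies every fixed number of trees. Two arbitrary trees and three binary trees admit single-exponential algorithms. Each remaining case admits one exactly when $\mathrm{NLIN}\subseteq\mathrm{DTIME}(2^{O(s)})$. All cases can be solved in time $2^{O(k\sqrt{\log k})}n^{O(1)}$.

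The constants in our algorithm are large, and we do not expect it to be practical. By Theorem 7.2, any asymptotic improvement of its exponent would also speed up the simulation of arbitrary nondeterministic computations. The networks in our reductions share structure far from the leaves, so the argument does not cover restricted classes such as tree-child networks. It would be interesting to determine which of these classes admit single-exponential algorithms for every fixed number of trees.

## References

[1] M. Baroni, S. Grünewald, V. Moulton, C. Semple, Bounding the number of hybridisation events for a consistent evolutionary history, Journal of Mathematical Biology 51 (2005) 171–182.

[2] M. Bordewich, C. Semple, Computing the minimum number of hybridization events for a consistent evolutionary history, Discrete Applied Mathematics 155 (2007) 914–928.

[3] S. Kelk, L. van Iersel, N. Lekić, S. Linz, C. Scornavacca, L. Stougie, Cycle killer... qu'est-ce que c'est? On the comparative approximability of hybridization number and directed feedback vertex set, SIAM Journal on Discrete Mathematics 26 (2012); arXiv:1112.5359.

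[4] C. Whidden, R. G. Beiko, N. Zeh, Fixed-parameter algorithms for maximum agreement forests, SIAM Journal on Computing 42 (2013) 1431–1466.

[5] Z. Li, Fixed-parameter algorithm for hybridization number of two multifurcating trees, Master's thesis, Dalhousie University, 2014.

[6] L. van Iersel, S. Linz, A quadratic kernel for computing the hybridization number of multiple trees, Information Processing Letters 113 (2013) 318–323.

[7] L. van Iersel, S. Kelk, C. Scornavacca, Kernelizations for the hybridization number problem on multiple nonbinary trees, Journal of Computer and System Sciences 82 (2016); arXiv:1311.4045.

[8] L. van Iersel, S. Kelk, N. Lekić, C. Whidden, N. Zeh, Hybridization number on three rooted binary trees is EPT, SIAM Journal on Discrete Mathematics 30 (2016); arXiv:1402.2136.

[9] F. Shi, J. Chen, Q. Feng, J. Wang, Parameterized algorithms for the maximum agreement forest problem on multiple rooted multifurcating trees, arXiv preprint, August 2016.

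[10] F. Shi, Y. Peng, X. Zeng, J. Liu, Q. Feng, J. Wang, Balanced divide and conquer for rooted maximum agreement forests, arXiv:2611.27160, 2026.

[11] OpenAI, The Exponential Time Hypothesis is false, manuscript, 2026.

[12] Claude (Anthropic), A $2^{o(n)}$ time algorithm for 3-SAT, manuscript, 2026.

[13] T. Koana, S. Kumabe, J. Nederlof, Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers, arXiv:2612.05927, 2026.

[14] C. Strassle, B. Subercaseaux, Simulating nondeterministic Turing machines in subexponential deterministic time, arXiv:2611.11832, 2026.

[15] E. Grandjean, A nontrivial lower bound for an NP problem on automata, SIAM Journal on Computing 19 (1990) 438–451.

[16] E. Grandjean, F. Olive, Monadic logical definability of nondeterministic linear time, Computational Complexity 7 (1998) 54–97.

[17] F. Olive, A conjunctive logical characterization of nondeterministic linear time, in: Computer Science Logic (CSL 1997), Springer, 1998.

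[18] V. E. Beneš, Mathematical Theory of Connecting Networks and Telephone Traffic, Academic Press, 1965.
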